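# Exact Decoupling and Nonlinear Capture of a Modulated $(p,q)$ String Near Macroscopic Fundamental Strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Type IIB $(p,q)$ string of arbitrary shape falling onto $N$ macroscopic fundamental strings, using the full classical Dirac-Born-Infeld equations. The fundamental string charge of the probe decouples exactly, at every distance and for every modulation, and leaves a pure D-string in a background of reduced charge. We then prove a capture theorem that needs neither symmetry nor small amplitude. A string that lies inside an explicit critical radius, and moves inward along both of its null directions, falls entirely to the horizon. For $p\ge0$ this radius cannot be enlarged. At late times the string becomes freely streaming null dust, with controlled errors. For an open and dense set of such strings the dust has nonzero velocity dispersion. The string then folds, and its pressure does not relax to that of its fundamental string constituents.

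## 1. Introduction

The rolling open string tachyon [1] has a geometric counterpart in the fall of a D-brane onto NS-branes, where the separation, or radion, replaces the tachyon [2, 3]. Bak, Rey and Yee [3] proposed a weakly coupled example: an $(n,1)$ string attracted by $N$ fundamental (F) strings. For a straight probe they found that the worldsheet electric field tends to its critical value, and that the pressure tends to that of the $n$ F-strings alone. For a modulated probe they argued, from a limit of the Hamiltonian, that the D-string decouples from the F-string constituents near the horizon and at large $n$. The modulated motion itself was left unsolved.

Klusoň extended the homogeneous analysis to general charges [4]. What is known of inhomogeneous rolling comes mostly from a single Dirac-Born-Infeld (DBI) scalar with a runaway potential. Felder, Kofman and Starobinsky found numerically that solutions approach free streaming and form caustics [5]; see also [6]. Saremi, Kofman and Peet developed a formal asymptotic series for a radially moving brane and concluded that it folds [7]. Their series presupposes that free streaming has set in. There are also existence theorems for strings in curved space [8, 9], and a proof that the characteristics of scalar DBI equations do not cross while the equations remain hyperbolic [10]. To our knowledge, no earlier result shows that a string of general shape is captured in this background, or establishes its final state.

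In this work we prove both, for any $q\neq0$ and with all eight transverse fields excited. There are three results.

First, the decoupling of [3] has an exact form. Every motion of the $(p,q)$ string is obtained by quadratures from a motion of pure D-strings, in a background whose charge is reduced by the factor $q^2/(q^2+g_{\rm st}^2p^2)$.

Second, let $r$ be the distance from the F-strings and $y$ the coordinate along them. If at one instant the whole string obeys

$$
r\le r_c,\qquad \partial_t r<-|\partial_y r|,\qquad\text{where}\qquad r_c^6=\frac{2g_{\rm st}^2N\,q^2}{q^2+g_{\rm st}^2p^2},\tag{1.1}
$$

then all of it is captured. Each element approaches radial null motion with a constant velocity $\nu$ along $y$.

Third, the mean pressure tends to

$$
\bar{\mathcal P}_\infty=-p+\frac{E-pL}{L}\,\langle\nu^2\rangle ,\tag{1.2}
$$

where $E$ is the energy, $L$ is the length of the $y$-circle, and the average is weighted by energy. The value $-p$ found in [3] is exceptional. Generically $\nu$ varies along the string, the second term is positive, and the string folds.

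Several ingredients have precedents. The decoupling map is a TsT-type transformation, whose action on classical solutions is described in [11]. Such transformations are known to add dissolved F-string charge [12], and a related chain of T-dualities and a boost was used for constant electric fields in [13]. The picture of free streaming and folding is due to [5, 7]. A capture radius for ring-shaped strings in the Schwarzschild geometry is discussed in [14]. Monotonicity conditions like Eq.(1.1) appear in the theory of blow-up curves of semilinear waves [15]. The main new step here is a set of maximum principles that control the string equations for large data.

All statements concern the classical probe equations. They describe string theory as long as radiation and back-reaction are negligible and proper lengths are large in string units. For the $(n,1)$ string with $g_{\rm st}n\gg1$ one has $r_c^6\simeq2N/n^2$, so the capture region is macroscopic when $N\gg n^2$. We do not obtain $\nu$ in closed form from the initial data, and we do not classify strings that never become trapped.

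Section 2 sets up the equations, and section 3 derives the decoupling. Section 4 solves the homogeneous orbits, which show that $r_c$ is optimal. Section 5 proves the capture theorem. Section 6 treats the pressure, the electric field and the folding.

## 2. Setup

### 2.1 Background and Probe Action

We use the units of [3]. The F-string background [16] is

$$
ds^2=\frac{-dt^2+dy^2}{H}+d\mathbf X^2,\qquad B=\Big(\frac1H-1\Big)dt\wedge dy,\qquad e^{2\phi}=\frac{g_{\rm st}^2}{H},\qquad H=1+\frac{Q}{r^6},\tag{2.1}
$$

with $\mathbf X\in\mathbb R^8$, $r=|\mathbf X|$, $Q=g_{\rm st}^2N$ and $y\sim y+L$. The probe winds the circle once.

Let $\tau=|q|/g_{\rm st}$. The abelian DBI Lagrangian is $-\tau\sqrt H\sqrt{g-f^2}$, where $g=-\det X^*G$ and $f=(\mathcal F+X^*B)_{01}$. The gauge field equations make the displacement $\tau\sqrt H f/\sqrt{g-f^2}$ a constant, which is the F-string charge $p$. Solving for $f$ and subtracting $p\mathcal F_{01}$ gives the familiar action at fixed charge [17]:

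$$
f=\frac pT\sqrt g,\qquad \mathcal L=-T\sqrt g+p\,(X^*B)_{01},\qquad T=\sqrt{p^2+\tau^2H}.\tag{2.2}
$$

We write

$$
M=\sqrt{p^2+\tau^2},\qquad p=M\cos\theta,\qquad\tau=M\sin\theta .\tag{2.3}
$$

Integrality of the charges is never used. By the reduction in [4], the results therefore carry over to a background of general $(p',q')$ strings, provided the two charge vectors are linearly independent.

### 2.2 Constraints and Conserved Currents

Because the string will fold, we use conformal coordinates $(\eta,\sigma)$ instead of the static gauge. Put $\partial_\pm=\partial_\eta\pm\partial_\sigma$, $u=t+y$ and $v=t-y$. Using $T^2-p^2=\tau^2H$, Eq.(2.2) becomes

$$
\mathcal L=\frac T2\,\partial_+\mathbf X\cdot\partial_-\mathbf X-\frac{\tau^2}{4}\left[\frac{\partial_+u\,\partial_-v}{T+p}+\frac{\partial_-u\,\partial_+v}{T-p}\right]-pJ,\tag{2.4}
$$

where

$$
J=\partial_\eta t\,\partial_\sigma y-\partial_\sigma t\,\partial_\eta y=\tfrac14(\partial_+u\,\partial_-v-\partial_-u\,\partial_+v)
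$$

is a total derivative. As usual for Nambu-Goto strings, the conformal gauge equations also define the motion through cusps, should any occur.

Introduce the currents

$$
U_\pm=\frac{\tau\,\partial_\pm u}{T\pm p},\qquad V_\pm=\frac{\tau\,\partial_\pm v}{T\mp p}.\tag{2.5}
$$

They are nonnegative, with $U_\pm+V_\pm>0$, because $\partial_\pm$ are future-directed null vectors. The Virasoro constraints read

$$
U_\pm V_\pm=|\partial_\pm\mathbf X|^2 ,\tag{2.6}
$$

and the equations of motion for $v$ and $u$ are

$$
\partial_-U_++\partial_+U_-=0,\qquad\partial_-V_++\partial_+V_-=0 .\tag{2.7}
$$

Hence there are potentials $\tilde t,\tilde y$ with

$$
\partial_\pm\tilde t=\pm\tfrac12(U_\pm+V_\pm),\qquad\partial_\pm\tilde y=\pm\tfrac12(U_\pm-V_\pm).\tag{2.8}
$$

The momenta conjugate to $t$ and $y$ are $-\partial_\sigma(\tau\tilde t+py)$ and $\partial_\sigma(\tau\tilde y+pt)$. The energy and momentum currents are therefore the closed one-forms

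$$
\tau\,d\tilde t+p\,dy=\mathcal H\,dy-T^{10}dt,\qquad \tau\,d\tilde y+p\,dt=T^{01}dy-\mathcal P\,dt .\tag{2.9}
$$

The right-hand sides apply wherever the static gauge exists, with $\mathcal H$ the energy density and $\mathcal P$ the pressure. Integrating around the string gives

$$
\epsilon\equiv E-pL=\tau\oint d\tilde t,\qquad P_y=\tau\oint d\tilde y .\tag{2.10}
$$

## 3. Exact Decoupling of the F-String Constituents

The currents must satisfy the integrability condition $\partial_-\partial_+u=\partial_+\partial_-u$. By Eq.(2.5), this is

$$
\partial_-(TU_+)-\partial_+(TU_-)=-p\,(\partial_-U_++\partial_+U_-).
$$

The right-hand side vanishes by Eq.(2.7), and the same happens for $V_\pm$. Put $h=\frac12\log T$. The conservation laws and integrability conditions are then together equivalent to

$$
\partial_\pm U_\mp=U_\pm\,\partial_\mp h-U_\mp\,\partial_\pm h,\qquad
\partial_\pm V_\mp=V_\pm\,\partial_\mp h-V_\mp\,\partial_\pm h .\tag{3.1}
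$$

Varying $\mathbf X$ in Eq.(2.4) gives

$$
\partial_+\partial_-\mathbf X=-\partial_+h\,\partial_-\mathbf X-\partial_-h\,\partial_+\mathbf X+\big(\partial_+\mathbf X\cdot\partial_-\mathbf X+W\big)\nabla h,\qquad W=\tfrac12(U_+V_-+U_-V_+).\tag{3.2}
$$

These equations preserve the constraints, since $C_\mp=U_\mp V_\mp-|\partial_\mp\mathbf X|^2$ obeys $\partial_\pm C_\mp=-2C_\mp\partial_\pm h$.

The charges enter Eqs.(2.6), (3.1) and (3.2) only through $\nabla h$. Moreover,

$$
T^2=M^2\hat H,\qquad\hat H=1+\frac{\hat Q}{r^6},\qquad\hat Q=Q\sin^2\theta .\tag{3.3}
$$

So these are also the equations of a probe with $p=0$ in the background $\hat H$. The longitudinal coordinates of that probe are given by $\partial_\pm\hat u=\hat H^{1/2}U_\pm$ and $\partial_\pm\hat v=\hat H^{1/2}V_\pm$. Comparison with Eqs.(2.5) and (2.8) yields

$$
\mathbf X=\hat{\mathbf X},\qquad t=\frac{\hat t+\tilde y\cos\theta}{\sin\theta},\qquad y=\frac{\hat y+\tilde t\cos\theta}{\sin\theta}.\tag{3.4}
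$$

Up to translations, this is a one-to-one correspondence between the solutions of the two problems on the covering space of the worldsheet. Two features are worth noting.

- In Eq.(2.9), the F-string constituents contribute only the topological terms $p\,dy$ and $p\,dt$. The remaining terms are exactly the currents of the pure D-string solution. No near-horizon or large-$p$ limit is involved.
- Apart from rescaling $Q$, the charge $p$ changes only the periodicities of the D-string solution. They are $\oint d\hat y=L\sin\theta-(\epsilon/\tau)\cos\theta$ and $\oint d\hat t=-(P_y/\tau)\cos\theta$.

## 4. Homogeneous Orbits and the Critical Radius

Take $y=\sigma$, with $t$ and $\mathbf X$ depending only on $\eta$, and put $e=\epsilon/L$. Then $V_\pm=U_\mp$, and Eqs.(2.5) and (2.10) give

$$
U_++U_-=2e/\tau,\qquad T(U_+-U_-)=2(\tau-pe/\tau).
$$

The constraint fixes the momentum $\mathbf\Pi=T\partial_\eta\mathbf X$:

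$$
\mathbf\Pi^2=T^2U_+U_-=k^2+\frac{Qe^2}{r^6},\qquad k^2=(e+p)^2-M^2 .\tag{4.1}
$$

This is equivalent to the Hamiltonian of [3]. It shows that the orbits have the shapes of Newtonian orbits in an attractive $r^{-6}$ potential.

Let the string arrive from infinity with speed $v_0$ and impact parameter $b$. Then $e+p=M/\sqrt{1-v_0^2}$, and the radial momentum obeys

$$
\Pi_r^2=\frac{k^2}{r^2}\Big(r^2+\frac{Qe^2}{k^2r^4}-b^2\Big).
$$

The bracket is smallest at $r=r_*$, and there is no turning point when $b<b_{\rm cr}$, where

$$
r_*^6=2Q\left(\frac{1-\cos\theta\sqrt{1-v_0^2}}{v_0}\right)^2,\qquad b_{\rm cr}^2=\frac32r_*^2 .\tag{4.2}
$$

The capture cross-section, left implicit in [3], is thus $\frac{16\pi^3}{105}(\frac32)^{7/2}r_*^7$.

If $\Theta$ is the polar angle in the orbital plane, then $x=r^2/b^2$ obeys $(dx/d\Theta)^2=4(x^3-x^2)+\frac{16}{27}(b_{\rm cr}/b)^6$. Hence $x=\frac13+\wp(\Theta-\Theta_0)$, with Weierstrass invariants $g_2=\frac43$ and $g_3=\frac8{27}(1-2b_{\rm cr}^6/b^6)$.

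Since $v_0\sin\theta+\sqrt{1-v_0^2}\cos\theta\le1$, Eq.(4.2) implies

$$
r_*\ge r_c,\qquad r_c^6\equiv2\hat Q .\tag{4.3}
$$

For $p>0$ equality holds at $v_0=\sin\theta$, and for $p=0$ it is approached as $v_0\to1$. The orbit with $b=b_{\rm cr}$ spirals inward forever and tends to $r_*$. So for $p\ge0$, every sphere of radius larger than $r_c$ contains an inward-moving straight string that is never captured. We now show that inside $r_c$ inward motion forces capture, whatever the shape of the string.

## 5. Capture of a Modulated String

### 5.1 Statement

Call a closed spacelike curve going around the worldsheet *trapped* if along it

$$
0<r\le r_c,\qquad\partial_+r<0,\qquad\partial_-r<0 .\tag{5.1}
$$

This is independent of the choice of conformal coordinates, and we may place the curve at $\eta=0$. In the static gauge the null directions are $\partial_t+s\,\partial_y$ with $|s|\le1$, so Eq.(1.1) implies Eq.(5.1).

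**Capture theorem.** *Consider smooth data on a trapped curve, satisfying the constraints. The solution is smooth in a region $0\le\eta<\eta_*(\sigma)$, where $\eta_*$ is bounded and has Lipschitz constant less than one. At the boundary, $r\to0$ and $t\to\infty$. For small $r$, the functions $r$ and $\zeta\equiv\tilde t$ are worldsheet coordinates. There are Lipschitz functions $\alpha(\zeta)\in\mathbb R$ and $\mathbf n_*(\zeta)\in S^7$, of period $\epsilon/\tau$, such that*

$$
t=\frac{\sqrt Q}{2r^2}\cosh\alpha(\zeta)+O(r^{-1}),\qquad y=\frac{\sqrt Q}{2r^2}\sinh\alpha(\zeta)+O(r^{-1}),\qquad\mathbf X=r\,\mathbf n_*(\zeta)+O(r^2),\tag{5.2}
$$

*uniformly over a period.*

The leading terms are those of radial null geodesics of Eq.(2.1). Here and below, constants $C$ and the constants in $O(\cdot)$ may depend on the data, but not on the worldsheet point.

Eqs.(3.1) and (3.2) form a semilinear hyperbolic system for $(\mathbf X,\partial_\pm\mathbf X,U_\pm,V_\pm)$, with smooth coefficients for $r>0$. We use the following standard facts about such systems [18].

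- Smooth data have a unique maximal smooth solution on a region $\mathcal W=\{0\le\eta<\eta_*(\sigma)\}$, which contains the past characteristic triangle of each of its points.
- The solution in a triangle depends only on the data on its base. On compact sets it depends continuously on the data.
- If the unknowns are bounded in an open triangle and $r$ is bounded away from zero there, the solution extends past the closed triangle.

All the estimates below are made on $\mathcal W$.

### 5.2 Trapping Is Preserved

Write $\mathbf X=r\mathbf n$, and define

$$
\Lambda(r)=-r\frac{dh}{dr}=\frac32\,\frac{\hat Q}{r^6+\hat Q},\qquad\kappa(r)=\Lambda-|\Lambda-1| .\tag{5.3}
$$

Then $\kappa\ge0$ precisely when $r\le r_c$. Also $\Lambda\ge1$ and $\kappa=1$ when $r\le r_1\equiv(\hat Q/2)^{1/6}$.

The components of Eq.(3.2) parallel and orthogonal to $\mathbf n$ are

$$
r\,\partial_+\partial_-r=\Lambda\,(\partial_+r\,\partial_-r-W)+(1-\Lambda)\,r^2\,\partial_+\mathbf n\cdot\partial_-\mathbf n,\tag{5.4}
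$$

$$
r\,(\partial_+\partial_-\mathbf n)^\perp=(\Lambda-1)(\partial_+r\,\partial_-\mathbf n+\partial_-r\,\partial_+\mathbf n).\tag{5.5}
$$

The arithmetic-geometric mean inequality, the constraints and the Schwarz inequality give

$$
W\ge|\partial_+\mathbf X||\partial_-\mathbf X|\ge|\partial_+r\,\partial_-r|+r^2|\partial_+\mathbf n||\partial_-\mathbf n| .
$$

Consequently,

$$
\partial_+\partial_-r\le-\kappa\,r\,|\partial_+\mathbf n||\partial_-\mathbf n|\le0\qquad\text{for } r\le r_c .\tag{5.6}
$$

Put $\rho_\pm=-\partial_\pm r$, and let $\rho_0>0$ be the minimum of $\rho_\pm$ at $\eta=0$. In any past triangle, as long as both $\rho_\pm$ are positive, $r$ decreases and so remains at most $r_c$. The currents remain positive by Eq.(2.6). Eq.(5.6) then says $\partial_\mp\rho_\pm\ge0$, so neither $\rho_\pm$ can reach zero. Thus on all of $\mathcal W$,

$$
\rho_\pm\ge\rho_0,\qquad r\le r_c-\rho_0\eta .\tag{5.7}
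$$

In particular, $\eta_*\le r_c/\rho_0$.

### 5.3 Transport Equations and a Maximum Principle

We may now use $r$ as a parameter along the characteristics. Define

$$
D_\pm=\rho_\pm^{-1}\partial_\pm,\qquad\boldsymbol\omega_\pm=rD_\pm\mathbf n,\qquad\gamma_\pm=\sqrt{1+\boldsymbol\omega_\pm^2},
$$

so that $D_\pm r=-1$ and $|\partial_\pm\mathbf X|=\rho_\pm\gamma_\pm$. We solve the constraints by

$$
U_\pm=\rho_\pm\gamma_\pm e^{\alpha_\pm},\qquad V_\pm=\rho_\pm\gamma_\pm e^{-\alpha_\pm},\qquad\beta\equiv\alpha_+-\alpha_- .
$$

Dividing Eq.(5.4) by $\rho_+\rho_-$ gives

$$
rD_\pm\log\rho_\mp=K\equiv\Lambda(\gamma_+\gamma_-\cosh\beta-1)+(\Lambda-1)\,\boldsymbol\omega_+\cdot\boldsymbol\omega_- ,\tag{5.8}
$$

and $K\ge0$ by Eq.(5.6). Since $\alpha_-=\frac12\log(U_-/V_-)$ and $\partial_-h=\Lambda\rho_-/r$, Eq.(3.1) gives

$$
rD_+\alpha_-=\Lambda\frac{\gamma_+}{\gamma_-}\sinh(\alpha_+-\alpha_-).\tag{5.9}
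$$

Differentiating $\boldsymbol\omega_-=r\,\partial_-\mathbf n/\rho_-$ and using Eqs.(5.5) and (5.8), we find

$$
rD_+\boldsymbol\omega_-=-(\Lambda+K)\,\boldsymbol\omega_--(\Lambda-1)\,\boldsymbol\omega_+-(\boldsymbol\omega_+\cdot\boldsymbol\omega_-)\,\mathbf n .\tag{5.10}
$$

Eqs.(5.9) and (5.10) also hold with the labels $+$ and $-$ exchanged.

We shall apply the following principle three times. Let $f_1,\dots,f_m$ be continuous nonnegative functions, smooth where positive. Assign to each an operator $D_i\in\{D_+,D_-\}$. Let $\mu(r)$ be continuous on $(0,r_c]$, and suppose that

$$
D_if_i\le\mu(r)f_i\qquad\text{wherever}\qquad f_i=\max_jf_j>0 .\tag{5.11}
$$

Put $G(r)=\int_r^{r_c}\mu\,dr'$. Then, in any past triangle, $e^{-G}\max_jf_j$ is bounded by its maximum on the base.

To see this, take $\delta>0$ and maximize $f_ie^{-G+\delta r}$ over $i$ and over the triangle. Suppose a positive maximum lies off the base. The backward characteristic from that point stays in the triangle, so the $D_i$ derivative there is nonnegative. But Eq.(5.11) makes this derivative at most $-\delta f_ie^{-G+\delta r}<0$. The maximum is therefore on the base, and letting $\delta\to0$ proves the principle.

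### 5.4 Decay of the Modulation

**Rapidities.** By Eq.(5.9), the larger of $\alpha_\pm$ does not increase along its characteristic, and the smaller does not decrease. Apply the principle with $\mu=0$ to $e^{\alpha_\pm}$, and then to $e^{-\alpha_\pm}$. In every past triangle,

$$
\min_{\rm base}\{\alpha_+,\alpha_-\}\le\alpha_\pm\le\max_{\rm base}\{\alpha_+,\alpha_-\}.\tag{5.12}
$$

**Angular motion.** Contracting Eq.(5.10) with $\boldsymbol\omega_-/|\boldsymbol\omega_-|$ and inserting $K$ gives

$$
rD_+|\boldsymbol\omega_-|=-\Lambda\gamma_+\gamma_-\cosh\beta\,|\boldsymbol\omega_-|-(\Lambda-1)\,\gamma_-^2\,\frac{\boldsymbol\omega_+\cdot\boldsymbol\omega_-}{|\boldsymbol\omega_-|}.
$$

Where $|\boldsymbol\omega_+|\le|\boldsymbol\omega_-|$, we have $\gamma_-|\boldsymbol\omega_+|\le\gamma_+|\boldsymbol\omega_-|$. The right-hand side is then at most $-\kappa\gamma_+\gamma_-|\boldsymbol\omega_-|\le-\kappa|\boldsymbol\omega_-|$. So the principle applies to $|\boldsymbol\omega_\pm|$ with $\mu=-\kappa/r$. For this choice $e^G\le r/r_1$, and hence

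$$
|\boldsymbol\omega_\pm|\le Cr .\tag{5.13}
$$

**Gradients.** The vector field $Y=D_+-D_-$ annihilates every function of $r$. From Eq.(5.8),

$$
[D_+,D_-]=\frac Kr\,Y,\qquad[D_\pm,Y]=-\frac Kr\,Y .\tag{5.14}
$$

We do not yet know that $K/r$ is integrable, but its sign is favorable.

Set $a_\pm=Y\alpha_\pm$, $\mathbf z_\pm=Y\boldsymbol\omega_\pm$ and $S=\max\{1,|a_\pm|,|\mathbf z_\pm|\}$. Eqs.(5.12) and (5.13) imply

$$
Y\gamma_\pm=O(rS),\qquad YK=O(S),\qquad Y\mathbf n=(\boldsymbol\omega_+-\boldsymbol\omega_-)/r=O(1).
$$

Applying $Y$ to Eqs.(5.9) and (5.10), and commuting by Eq.(5.14), we obtain

$$
\begin{aligned}
rD_+a_-&=\Lambda\frac{\gamma_+}{\gamma_-}\cosh\beta\,(a_+-a_-)-Ka_-+O(rS),\\
rD_+\mathbf z_-&=-(\Lambda+2K)\,\mathbf z_--(\Lambda-1)\,\mathbf z_++O(rS).
\end{aligned}\tag{5.15}
$$

Where $|a_-|=S$, the explicit terms in the first line cannot increase $|a_-|$, so $D_+|a_-|\le C|a_-|$. Where $|\mathbf z_-|=S$, the explicit terms in the second line contribute at most $-\kappa S\le0$ to $rD_+|\mathbf z_-|$, so $D_+|\mathbf z_-|\le C|\mathbf z_-|$. The same holds with the labels exchanged. The principle, applied to the five functions $1,|a_\pm|,|\mathbf z_\pm|$ with $\mu=C$, gives

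$$
|Y\alpha_\pm|+|Y\boldsymbol\omega_\pm|\le C .\tag{5.16}
$$

**Relative rapidity.** Writing $D_+\alpha_+=a_++D_-\alpha_+$, we get

$$
rD_+\beta=r\,a_+-\Lambda\Big(\frac{\gamma_+}{\gamma_-}+\frac{\gamma_-}{\gamma_+}\Big)\sinh\beta .
$$

For $r\le r_1$ the coefficient of $-\sinh\beta$ is at least $2$. Hence $D_+(|\beta|/r^2)\le C/r^2$ almost everywhere along each $D_+$ characteristic. Integrate from the point where the characteristic enters $r\le r_1$, or from $\eta=0$ if it starts there. The starting value of $|\beta|/r^2$ is uniformly bounded, and so

$$
|\beta|\le Cr .\tag{5.17}
$$

### 5.5 Approach to the Horizon

Eqs.(5.13) and (5.17) give $K=O(r^2)$. Integrating Eq.(5.8) then gives $\rho_\pm\le\rho_1$ for some constant $\rho_1$. All the unknowns are therefore bounded on $\mathcal W$, and $r$ extends continuously to its boundary.

Suppose $r>0$ at a boundary point. By Eq.(5.7), $r$ is at least that large throughout the past triangle of the point. The solution would then extend, contrary to maximality. So $r=0$ on the whole boundary.

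For small $r$, the level sets of $r$ are closed graphs over $\sigma$, with slope

$$
\frac{|\rho_+-\rho_-|}{\rho_++\rho_-}\le\frac{\rho_1-\rho_0}{\rho_1+\rho_0}<1 .\tag{5.18}
$$

Their limit $\eta_*(\sigma)$ obeys the same Lipschitz bound.

By Eq.(2.8), $D_\pm\zeta=\pm c_\pm$, where $c_\pm=\gamma_\pm\cosh\alpha_\pm\ge1$. Thus $\zeta$ increases along each level curve, and $(r,\zeta)$ are coordinates, with

$$
\partial_\zeta=\frac{D_+-D_-}{c_++c_-},\qquad-\partial_r=\frac{c_-D_++c_+D_-}{c_++c_-}.\tag{5.19}
$$

By Eqs.(5.9), (5.13), (5.16) and (5.17), both derivatives $D_\pm$ of $\alpha_+$, $\alpha_-$ and $\mathbf n$ are bounded. These functions are therefore Lipschitz in $(r,\zeta)$ up to $r=0$. The two rapidities have the same limit by Eq.(5.17). Hence

$$
\alpha_\pm=\alpha(\zeta)+O(r),\qquad\mathbf n=\mathbf n_*(\zeta)+O(r).\tag{5.20}
$$

Finally, Eq.(2.5) and $T/\tau=\sqrt Q\,r^{-3}+O(r^3)$ give

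$$
\begin{aligned}
D_\pm t&=\frac{\gamma_\pm}{\tau}(T\cosh\alpha_\pm\pm p\sinh\alpha_\pm)=\frac{\sqrt Q}{r^3}\cosh\alpha+O(r^{-2}),\\
D_\pm y&=\frac{\gamma_\pm}{\tau}(T\sinh\alpha_\pm\pm p\cosh\alpha_\pm)=\frac{\sqrt Q}{r^3}\sinh\alpha+O(r^{-2}).
\end{aligned}\tag{5.21}
$$

By Eq.(5.19), $-\partial_r$ is a convex combination of $D_\pm$. Integration in $r$ yields Eq.(5.2) and completes the proof.

Being trapped is an open condition, and every homogeneous orbit that falls to $r=0$ is eventually trapped. So the theorem also proves that homogeneous capture is nonlinearly stable against all sufficiently small modulations.

## 6. Radion Matter of a Modulated String

### 6.1 Pressure and Electric Field

Since $\partial_rt<0$, we may use $(t,\zeta)$ as coordinates at late times. With $\nu(\zeta)=\tanh\alpha(\zeta)$, Eq.(5.2) becomes

$$
y=\nu(\zeta)\,t+O(t^{1/2}),\qquad r=\Big(\frac{Q}{1-\nu^2}\Big)^{1/4}\frac1{\sqrt{2t}}+O(t^{-1}).\tag{6.1}
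$$

The element $d\zeta$ carries energy $\tau\,d\zeta$ above its F-string part. We write $\langle F\rangle=(\tau/\epsilon)\oint F\,d\zeta$ for the corresponding average.

By Eq.(2.9), in the static gauge

$$
\mathcal P\,dt\wedge dy=\tau\,dy\wedge d\tilde y-p\,dt\wedge dy .
$$

The right-hand side makes sense on a folded string as well. We define the mean pressure by writing its integral between $t$ and $t+dt$ as $\bar{\mathcal P}L\,dt$. The last term contributes $-p$ to $\bar{\mathcal P}$. For the first, $D_\pm\tilde y=\pm\gamma_\pm\sinh\alpha_\pm$ and Eq.(5.21) give

$$
\begin{aligned}
(dy\wedge d\tilde y)(D_+,D_-)&=-2\sqrt Q\,r^{-3}\sinh^2\alpha+O(r^{-2}),\\
(dt\wedge d\zeta)(D_+,D_-)&=-2\sqrt Q\,r^{-3}\cosh^2\alpha+O(r^{-2}).
\end{aligned}\tag{6.2}
$$

The ratio is $\nu^2+O(r)$, so

$$
\bar{\mathcal P}=-p+\frac\epsilon L\,\langle\nu^2\rangle+O(t^{-1/2}).\tag{6.3}
$$

For $\nu\equiv0$, Eqs.(6.1) and (6.3) reproduce the late-time trajectory and limiting pressure of [3].

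The electric field is less sensitive to modulation. By Eq.(2.2),

$$
\mathcal F-dt\wedge dy=-H^{-1}dt\wedge dy+\frac pT\,{\rm vol},
$$

where ${\rm vol}$ is the induced area form. Evaluate this on $(D_+,D_-)$. The leading terms of Eq.(5.21) cancel in $dt\wedge dy$, which is therefore $O(r^{-5})$. The area form is $O(1)$ and $p/T=O(r^3)$. The right-hand side is thus $O(r)$. Dividing by the second line of Eq.(6.2), the mean field, defined in the same way as $\bar{\mathcal P}$, is

$$
\bar{\mathcal E}=1+O(t^{-2}).\tag{6.4}
$$

So the mean electric field becomes critical for every trapped string.

### 6.2 Folding

If $\nu$ is not constant, Eq.(6.1) shows that at time $t$

$$
\oint|dy|\ge2(\nu_{\max}-\nu_{\min})\,t-O(t^{1/2}).\tag{6.5}
$$

A string that is a graph over the $y$-circle has $\oint|dy|=L$. The string therefore folds, and its total extent in $y$ grows at least linearly in time.

The breakdown of the static gauge does not depend on how cusps are continued. A static gauge solution that stayed smooth and timelike forever would admit global conformal coordinates. By uniqueness it would agree with the solution above, in contradiction with Eq.(6.5).

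### 6.3 Folding Is Generic

Consider smooth data obeying the constraints and the closure conditions $\oint du=L$, $\oint dv=-L$, with the $C^\infty$ topology. Let $\mathcal C$ be the open set of data whose evolution contains a trapped curve. We show that *the data with nonconstant $\nu$ are open and dense in $\mathcal C$.*

Let $\Gamma$ be a level curve $r=r_0$ with $r_0$ small. By Eqs.(5.7) and (5.18), the past triangle of a boundary point meets $\Gamma$ in an arc of width $O(r_0)$. For nearby data, the same coordinate curve has $r\le2r_0$ and $\rho_\pm\ge\rho_0/2$. The same bound on the width therefore holds for them, with a fixed larger constant.

**Openness.** Suppose $\alpha$ differs at two boundary points. Choose arcs $I_1,I_2\subset\Gamma$ of width $O(r_0)$ beneath them, wide enough to contain the corresponding bases for all nearby data. For small $r_0$, Eq.(5.20) shows that the values of $\alpha_\pm$ on $I_1$ and on $I_2$ lie in two disjoint closed intervals. This remains true for nearby data. By Eq.(5.12), their profiles $\alpha$ are also nonconstant.

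**Density.** Suppose $\alpha\equiv\alpha_0$. A late slice of constant $t$ has $\oint dy=L$, so it contains a point with $J\ne0$. We can therefore choose $r_0$ arbitrarily small, with $J\ne0$ at some point of $\Gamma$. Take three disjoint closed arcs in $\Gamma$. Let $I_1$ and $I_2$ contain the bases of two boundary points, and let $I_3$ be a short arc on which $J\neq0$.

Choose conformal coordinates in which $\Gamma$ has constant $\eta$. On $\Gamma$, keep $\mathbf X$ and $\partial_\pm\mathbf X$ fixed and replace

$$
\alpha_\pm\to\alpha_\pm+\delta\,\chi+\delta_\pm\,\chi_3 .
$$

Here $\chi$ is smooth, vanishes on $I_1$ and equals $1$ on $I_2$, and $\chi_3\ge0$ is a bump function supported in $I_3$. The constraints and Eq.(5.1) are unaffected.

The derivative of $(\oint du,\oint dv)$ with respect to $(\delta_+,\delta_-)$ is

$$
\frac12\int d\sigma\,\chi_3\begin{pmatrix}\partial_+u&-\partial_-u\\-\partial_+v&\partial_-v\end{pmatrix}.
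$$

The matrix has determinant $4J$, so the integral is invertible when the bump is narrow. The implicit function theorem gives $\delta_\pm=O(\delta)$ for which the closure conditions hold.

Eqs.(3.1) and (3.2) are invariant under $U_\pm\to e^\delta U_\pm$, $V_\pm\to e^{-\delta}V_\pm$. By uniqueness in the two triangles, the new solution has final rapidities $\alpha_0$ and $\alpha_0+\delta$ at the two boundary points. Evolving backward from $\Gamma$ gives initial data that converge to the original data as $\delta\to0$. This proves density.

In particular, every captured homogeneous solution of [3] has arbitrarily small modulations that are still captured, but that fold in finite time and end with a mean pressure strictly above $-p$.
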